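\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\Fr}[1]{\mathfrak{#1}}
\newcommand{\Q}{\B{Q}}
\newcommand{\R}{\B{R}}
\newcommand{\Z}{\B{Z}}
\newcommand{\C}{\B{C}}
\newcommand{\A}{\B{A}}
\newcommand{\OO}{\mathcal{O}}
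\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{\textbf{Solvable subgroups and conjugacy classes\\ in finite covers of orbifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent McReynolds proved that a torsion free, virtually unipotent subgroup of $\GL(n,\Z)$ lies in a finite index subgroup that misses any given nontrivial semisimple conjugacy class. We determine all subgroups with this property. For an arbitrary virtually solvable subgroup, we determine exactly which semisimple classes can be missed. We also find the finitely generated coefficient rings over which this criterion holds, and apply it to closed geodesics in finite covers of arithmetic orbifolds.
\end{abstract}

\section{Introduction}

The closed geodesics and the singular locus of a locally symmetric orbifold $M$ are recorded by the semisimple conjugacy classes of $\pi_1^{orb}(M)$. By residual finiteness, any finite number of nontrivial classes can be discarded in a finite cover. This is harder to arrange if a given immersed manifold is required to lift to the cover.

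To phrase the problem algebraically, let $[\eta]_\La$ be the conjugacy class of $\eta$ in a group $\La$. We say that a subgroup $\Ga<\La$ is \emph{separated from} $\eta$ if there is a finite index subgroup $\La_0<\La$ with
\[ \Ga<\La_0 \quad\text{and}\quad [\eta]_\La\cap\La_0=\emptyset. \]
For a linear group $\La$ there are two natural questions.

\begin{ques}
From which semisimple elements is a given subgroup separated?
\end{ques}

\begin{ques}
Which subgroups are separated from every nontrivial semisimple element?
\end{ques}

McReynolds \cite[Theorems 1.1 and 5.2]{McR} showed that torsion free, virtually unipotent subgroups of $\GL(n,\Z)$ and of arithmetic lattices have the property in Question 2. He also pointed to an obstruction for other subgroups. If some $\ga\in\Ga$ is conjugate to $\eta$ in the profinite completion $\wh{\La}$, then $\Ga$ is not separated from $\eta$. By Stebe \cite{Stebe}, this can happen in $\GL(n,\Z)$ even though $\ga\notin[\eta]_\La$. Outside the arithmetic setting, Ribes and Zalesskii \cite{RZ} studied the same separation property for subgroups of virtually free groups and limit groups.

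Our main result says that for virtually solvable subgroups there is no other obstruction.

\begin{thm}\label{Main}
Let $\La$ be any subgroup of $\GL(n,\Z)$, let $\Ga<\La$ be virtually solvable, and let $\eta\in\La$ be semisimple. Then $\Ga$ is separated from $\eta$ if and only if no element of $\Ga$ is conjugate to $\eta$ in $\wh{\La}$.
\end{thm}

In other words, if $\eta$ is conjugate into $\Ga$ in every finite quotient of $\La$, then one element of $\Ga$ serves for all quotients at once. When $\La$ is conjugacy separable, the criterion is simply $[\eta]_\La\cap\Ga=\emptyset$. An element conjugate to $\eta$ in $\wh\La$ has the same minimal polynomial as $\eta$, so McReynolds' theorem is a special case. We can also answer Question 2 in full.

\begin{thm}\label{Classification}
Let $\La$ be $\GL(n,\Z)$ or an irreducible arithmetic lattice, and let $\Ga$ be any subgroup of $\La$. Then $\Ga$ is separated from every nontrivial semisimple element of $\La$ if and only if $\Ga$ is virtually solvable and contains no nontrivial semisimple element.
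\end{thm}

Such a group need not be virtually nilpotent. For a hyperbolic $S\in\SL(2,\Z)$, the matrices $\sm{S^j}{v}{0}{1}\oplus\sm{1}{j}{0}{1}$ with $j\in\Z$ and $v\in\Z^2$ form an example in $\GL(5,\Z)$.

One would like to have Theorem \ref{Main} for every finitely generated linear group. That statement is false, and the next result identifies the coefficient rings for which it is true. Recall that virtually solvable subgroups of $\GL(n,\Z)$ are virtually polycyclic.

\begin{thm}\label{Rings}
For a finitely generated subring $R$ of $\C$, the following are equivalent.
\begin{itemize}
\item[(a)] Every algebraic number that is integral over $R$ is an algebraic integer.
\item[(b)] For all $n$, the conclusion of Theorem \ref{Main} holds for every $\La<\GL(n,R)$, every virtually polycyclic $\Ga<\La$ and every semisimple $\eta\in\La$.
\item[(c)] For all $n$, every torsion free, virtually polycyclic subgroup of $\GL(n,R)$ lies in a torsion free subgroup of finite index.
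\end{itemize}
\end{thm}

For example, (a) holds for $\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$ and fails for $\Z[1/2]$. For $R=\Z$, statement (c) is not new: it follows from Kropholler--Wilson \cite{KW} by the argument in \cite[Section 7]{McR}. Over an arbitrary $R$, a congruence version of Theorem \ref{Main} holds once $\Ga$ is replaced by its congruence closure (Theorem \ref{AllRings}). That version covers all virtually solvable subgroups of $S$--arithmetic groups over number fields. Section \ref{Final} shows that neither the solvability of $\Ga$ nor the semisimplicity of $\eta$ can be removed from Theorem \ref{Main}.

Geometrically, the short closed geodesics of a finite cover can be limited to the lengths forced by $\Ga$. Closed geodesics are not assumed to be primitive.

\begin{cor}\label{Geometric}
Let $M=\La\backslash X$ be an irreducible arithmetic orbifold and let $\Ga<\La$ be torsion free and virtually solvable. Given $\ell>0$ and a compact set $K\subset\Ga\backslash X$, there is a finite manifold cover $M_0$ of $M$, covered by $\Ga\backslash X$, such that $K$ embeds in $M_0$ and the manifolds $M_0$ and $\Ga\backslash X$ have the same set of closed geodesic lengths in $(0,\ell]$.
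\end{cor}

As in \cite{McR}, we apply the Jordan decomposition to limit points of $\Ga$. The argument there depends on $\Ga$ having finitely many semisimple factors up to conjugacy, which fails for solvable groups. We control the eigenvalues of a limit point by a Kummer theory argument adapted from Stoll \cite{Stoll}, and then conjugate the limit point into $\Ga$. For elements of finite order, conjugacy from a profinite completion into the group is studied in \cite{BZ}.

\section{Preliminaries}

\paragraph{Notation.} Throughout, $R$ is a finitely generated subring of $\C$ with fraction field $F$. For Theorems \ref{Main} and \ref{Classification} one may take $R=\Z$. Let $\wh R$ be the inverse limit of the finite quotient rings of $R$. It is the product of the completions of $R$ at its maximal ideals. We put $\A=\wh\Z\otimes\Q$, so that $\A=\wh\Z+\Q$ and $\wh\Z\cap\Q=\Z$. The characteristic polynomial of a matrix $y$ is $\chi_y$.

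For $\Ga<\GL(n,R)$, let $\Cl(\Ga)$ be the closure of $\Ga$ in $\GL(n,\wh R)$, let $\iota\colon\wh\Ga\to\Cl(\Ga)$ be the natural surjection, and let
\[ \Ga^*=\Cl(\Ga)\cap\GL(n,R). \]
A \emph{congruence subgroup} of $\La<\GL(n,R)$ is the intersection of $\La$ with an open subgroup of $\Cl(\La)$.

\paragraph{2.1.} We use the following standard facts (see \cite{Eis} and \cite[Chapter 2]{Lang}). The normalization of $R$ is a finite $R$--module, the group $R^\times$ is finitely generated, and $R[1/N]$ is a free $\Z[1/N]$--module for some $N$. The ring $\wh R$ is faithfully flat over $R$. Hence $\wh R$ and $F$ both embed in
\[ \B{B}=\wh R\otimes_RF, \]
where they intersect in $R$. Note that $\B B$ is an $\A$--algebra. At one point we will need the condition
\begin{equation}\label{Star}
R\otimes_\Z\wh\Z\longrightarrow\wh R\quad\text{is injective}, \tag{$*$}
\end{equation}
which is trivially true for $R=\Z$.

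\paragraph{2.2.} In a profinite group, if a closed subgroup is disjoint from a closed set $C$, then so is some open subgroup containing it. We refer to this fact as \emph{compactness}.

\paragraph{2.3.} Let $\Ga<\GL(n,R)$ be virtually solvable, and let $\Ga^0$ be its intersection with the identity component of its Zariski closure. By the Lie--Kolchin theorem, $\Ga^0$ can be put in upper triangular form over a finitely generated ring $R'$ with $R\subset R'\subset\C$. The diagonal entries give a homomorphism $\Ga^0\to(R'^\times)^n$. Its kernel $\Ga_u$ is the set of unipotent elements of $\Ga^0$, and is normal in $\Ga$. After replacing $\Ga^0$ by a smaller finite index normal subgroup of $\Ga$ containing $\Ga_u$, we may assume that
\[ A=\Ga^0/\Ga_u<(R'^\times)^n \]
is free abelian of finite rank.

The $\Q$--span $\Fr u$ of $\log\Ga_u$ is a Lie algebra over $\Q$. We say that $\Ga$ has \emph{finite rank} if $\dim_\Q\Fr u<\infty$. This is automatic if $F$ is a number field or if $\Ga$ is virtually polycyclic. In the finite rank case, fix a finitely generated $\Delta<\Ga_u$ such that $\log\Delta$ spans $\Fr u$, taking $\Delta=\Ga_u$ if $\Ga$ is virtually polycyclic. Fix also a Mal'cev basis $g_1,\dots,g_d$ of $\Delta$ (see \cite{Segal}). Thus $\Delta=g_1^\Z\cdots g_d^\Z$, the matrices $X_i=\log g_i$ form a basis of $\Fr u$, and $[\Fr u,X_i]\subset\sum_{j>i}\Q X_j$. For $a\in\wh\Z$ we have
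\[ \iota(g_i^a)=\sum_{j<n}\binom aj(g_i-I_n)^j=\exp(aX_i). \]
For a $\Q$--subspace $\Fr w$ of $\Mat(n,F)$, we write $\A\Fr w$ for its $\A$--span in $\Mat(n,\B B)$. By the Baker--Campbell--Hausdorff formula, $U_\Q=\exp(\Fr u)$ and $U_\A=\exp(\A\Fr u)$ are groups.

\paragraph{2.4.} For a maximal ideal $\Fr m$ of $R$, reduction modulo $\Fr m$ extends continuously to the profinite completion of $R^\times$. The arithmetic input for Theorem \ref{Main} is the following lemma, which is proved in Section \ref{UnitSect}.

\begin{lemma}\label{Units}
Suppose that $R$ is integrally closed, and let $c_1,\dots,c_k$ be nontrivial elements of the profinite completion of $R^\times$. Then there is a maximal ideal $\Fr m$ such that every $c_i$ has nontrivial image in $(R/\Fr m)^\times$.
\end{lemma}

\section{Proof of Theorem \ref{Main}}

The theorem rests on a description of the limit points of $\Ga$ whose characteristic polynomial is defined over $R$.

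\begin{prop}\label{Core}
Let $\Ga<\GL(n,R)$ be virtually solvable, and let $y\in\Cl(\Ga)$ satisfy $\chi_y\in R[t]$.
\begin{itemize}
\item[(a)] There is $\ga\in\Ga$ with $\chi_\ga=\chi_y$ such that $y$ is conjugate in $\Cl(\Ga)$ to an element of $\Cl(\Ga_u)\ga$.
\item[(b)] Suppose that $\Ga$ has finite rank and that $f(y)=0$ for a nonzero $f\in R[t]$ without repeated roots. Then $y$ is conjugate in $\Cl(\Ga)$ to a semisimple element of $\Ga^*$.
\end{itemize}
\end{prop}

We also need a separability statement. It is well known for $R=\Z$; see \cite[Chapter 4]{Segal} and \cite{McR1}.

\begin{lemma}\label{Closed}
If $R$ satisfies \eqref{Star} and $\Ga<\GL(n,R)$ is virtually polycyclic, then $\iota$ is an isomorphism and $\Ga^*=\Ga$.
\end{lemma}

We first derive the theorem from these two results.

\begin{proof}[Proof of Theorem \ref{Main}]
We prove the theorem for any $R$ satisfying \eqref{Star}, any $\La<\GL(n,R)$ and any virtually polycyclic $\Ga<\La$.

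Suppose that $\ga\in\Ga$ is conjugate to $\eta$ in $\wh\La$. Let $\La_0$ be a finite index subgroup containing $\Ga$, with normal core $N$. Then some $\La$--conjugate of $\eta$ lies in $\ga N\subset\La_0$. So $\Ga$ is not separated from $\eta$.

Conversely, suppose that $\Ga$ is not separated from $\eta$, and let $j\colon\wh\Ga\to\wh\La$ be the natural map. By compactness, there is $x\in\wh\Ga$ such that $j(x)$ is conjugate to $\eta$ in $\wh\La$. Since $\iota$ factors through $j$, the matrix $\iota(x)$ is conjugate to $\eta$ in $\GL(n,\wh R)$. It therefore satisfies the hypotheses of Proposition \ref{Core}(b), with $f$ a scalar multiple of the minimal polynomial of $\eta$. By that proposition and Lemma \ref{Closed}, $x$ is conjugate in $\wh\Ga$ to some $\ga\in\Ga$. Applying $j$ shows that $\ga$ is conjugate to $\eta$ in $\wh\La$.
\end{proof}

The proposition also allows us to exclude a characteristic polynomial. Part (a) below applies to every virtually solvable subgroup of every finitely generated subgroup of $\GL(n,\C)$, and so extends \cite[Corollary 5.4]{McR}.

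\begin{cor}\label{CharPoly}
Let $\Ga<\La<\GL(n,R)$ with $\Ga$ virtually solvable, and let $\chi\in R[t]$ be monic.
\begin{itemize}
\item[(a)] If no element of $\Ga$ has characteristic polynomial $\chi$, then the same is true of some congruence subgroup of $\La$ containing $\Ga$.
\item[(b)] If $\Ga$ has finite rank and no semisimple element of $\Ga^*$ has characteristic polynomial $\chi$, then some congruence subgroup of $\La$ containing $\Ga$ has no semisimple element with characteristic polynomial $\chi$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $f\in R[t]$ with the same roots as $\chi$, all of them simple. The sets $\{y:\chi_y=\chi\}$ and $\{y:\chi_y=\chi,\ f(y)=0\}$ are closed in $\GL(n,\wh R)$. By Proposition \ref{Core}, $\Cl(\Ga)$ misses the first set in case (a) and the second in case (b). Now apply compactness.
\end{proof}

\subsection{Proofs of Proposition \ref{Core} and Lemma \ref{Closed}}

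We keep the notation of 2.3.

\paragraph{1. Two lemmas on limit points.} The first lemma concerns the diagonal part of $\Ga$, and the second its unipotent part.

\begin{lemma}\label{Diagonal}
If $x\in\wh\Ga$ lies in the closure of $\Ga^0$ and $\chi_{\iota(x)}\in R[t]$, then the image of $x$ in $\wh A$ belongs to $A$.
\end{lemma}

\begin{proof}
Enlarge $R'$ so that it is integrally closed and the roots $\la_1,\dots,\la_n$ of $\chi_{\iota(x)}$ lie in $E=R'^\times$. Since $E^n$ is a finitely generated abelian group, $\wh A$ embeds in $\wh E^n$ and $\wh A\cap E^n=A$. Let $(a_1,\dots,a_n)\in\wh E^n$ be the image of $x$.

Let $\Fr m$ be a maximal ideal of $R'$. By continuity, the reduction of $\iota(x)$ modulo $\Fr m$ is conjugate to a triangular matrix whose diagonal entries are the reductions of the $a_i$. So for fixed $i$ and every $\Fr m$, at least one of the elements $a_i\la_1^{-1},\dots,a_i\la_n^{-1}$ is trivial modulo $\Fr m$. By Lemma \ref{Units}, one of them is trivial in $\wh E$. Hence $a_i\in E$ for all $i$.
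\end{proof}

\begin{lemma}\label{Unipotent}
If $\Ga$ has finite rank, then $\Cl(\Ga_u)\subset U_\A$ and $U_\A=\Cl(\Ga_u)\,U_\Q$.
\end{lemma}

\begin{proof}
Let $L=\Fr u\cap\Mat(n,R)$. On matrices $w$ with $(w-I_n)^n=0$, the map $n!\log$ is a polynomial with integer coefficients. For the first claim it is therefore enough to show that the closure of $L$ in $\Mat(n,\wh R)$ lies in $\A\Fr u$.

Let $L_0<L$ be a finitely generated subgroup spanning $\Fr u$. The freeness statement in 2.1 gives $L\subset L_0[1/N]$ for some $N$. Thus $L/L_0$ embeds in $(\Z[1/N]/\Z)^d$. It satisfies the descending chain condition on subgroups, so its profinite completion is finite. Consequently $\wh\Z L_0$ has finite index in the closure of $L$, which proves the first claim.

Next let $w\in\exp(\sum_{j\geq i}\A X_j)$. In an expression for $\log w$, write the coefficient of $X_i$ as $a+q$ with $a\in\wh\Z$ and $q\in\Q$. Then
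\[ \exp(-aX_i)\,w\,\exp(-qX_i)\in\exp\Bigl(\sum_{j>i}\A X_j\Bigr). \]
Here $\exp(aX_i)\in\Cl(\Ga_u)$ and $\exp(qX_i)\in U_\Q$. The second claim follows by descending induction on $i$.
\end{proof}

\paragraph{2. Proof of Proposition \ref{Core}(a).} Choose $x\in\wh\Ga$ with $\iota(x)=y$. Put $H=\Ga/\Ga_u$ and $m=[H:A]$, and let $\bar x\in\wh H$ be the image of $x$. The coefficients of $\chi_{y^m}$ are integer polynomials in those of $\chi_y$. So Lemma \ref{Diagonal} applies to $x^m$ and gives $\bar x^m\in A$.

Write $\bar x=bh$ with $b\in\wh A$ and $h\in H$. We use additive notation inside $\wh A$. Let $\sigma$ be the automorphism of $A$ given by conjugation by $h$, and put $\nu=1+\sigma+\dots+\sigma^{m-1}$. Then $h^m\in A$, $\sigma^m=1$ and $\bar x^m=\nu(b)h^m$. Hence
\[ \nu(b)\in A\cap\nu(\wh A)=\nu(A). \]
After moving an element of $A$ from $b$ to $h$, which does not change $\sigma$, we may assume that $\nu(b)=0$.

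Let $A_0$ be the kernel of $\nu$ on $A$. Its kernel on $\wh A$ is then $\wh{A_0}$. Since $mA_0\subset(1-\sigma)A$ and $\wh{A_0}=A_0+m\wh{A_0}$, we can write $b=b_0+(1-\sigma)c$ with $b_0\in A$ and $c\in\wh A$. This says that
\[ \bar x=c\,(b_0h)\,c^{-1}. \]
Let $\ga\in\Ga$ be a lift of $b_0h$. The kernel of $\wh\Ga\to\wh H$ is the closure of $\Ga_u$, so $y$ is conjugate in $\Cl(\Ga)$ to an element of $\Cl(\Ga_u)\ga$.

Finally, the normal unipotent subgroup $\Ga_u$ acts trivially on every composition factor of the $\Ga$--module $\C^n$. Thus $\chi_{w\ga}=\chi_\ga$ for all $w\in\Ga_u$, and by continuity for all $w\in\Cl(\Ga_u)$. Hence $\chi_\ga=\chi_y$.\qed

\paragraph{3. Proof of Proposition \ref{Core}(b).} By part (a) and Lemma \ref{Unipotent}, we may assume that $y=w\ga$ with $w\in U_\A$ and $\ga\in\Ga$. Let $\ga=us$ be the Jordan decomposition in $\GL(n,F)$, with $u$ unipotent and $s$ semisimple. We will show that $y$ is conjugate to $s$ under $U_\A$.

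The operator $\Ad(\ga)$ preserves the finite dimensional $\Q$--space $\Fr u$, and its restriction has a Jordan decomposition over $\Q$. The $F$--linear map $\Fr u\otimes_\Q F\to\Mat(n,F)$ is equivariant for $\ga$, so it respects Jordan decompositions. It follows that $\Ad(s)$ and $\Ad(u)$ preserve $\Fr u$, and that $\sigma=\Ad(s)$ is a semisimple $\Q$--linear operator on $\Fr u$. Since $\ad(\log u)=\log\Ad(u)$, the space
\[ \Fr v=\Q\log u+\Fr u \]
is a Lie algebra over $\Q$ with $[\Fr v,\Fr v]\subset\Fr u$. On each composition factor of the $\Ga$--module $\C^n$, the algebra $\Fr u$ acts as zero and $\log u$ acts nilpotently. So $\Fr v$ is strictly upper triangular in some basis.

Let $\Fr v=\Fr v_1\supset\Fr v_2\supset\cdots$ be the lower central series, and let $\Fr c$ be the fixed space of $\sigma$ in $\Fr v$. As $\sigma$ fixes $\log u$ and is semisimple on $\Fr u$,
\begin{equation}\label{Split}
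\Fr v_i\subset\Fr c+(1-\sigma)(\Fr v_i\cap\Fr u)\qquad(i\geq1).
\end{equation}
We have $y=e^Zs$ with $Z\in\A\Fr v_1$. Suppose in general that $Z\in\A\Fr c+\A\Fr v_i$. By \eqref{Split}, $Z=C+(1-\sigma)Y$ with $C\in\A\Fr c$ and $Y\in\A(\Fr v_i\cap\Fr u)$. The Baker--Campbell--Hausdorff formula gives
\[ e^{-Y}(e^Zs)e^Y=e^{-Y}e^Ze^{\sigma Y}s=e^{Z'}s,\qquad Z'\in C+\A\Fr v_{i+1}. \]
After finitely many such steps we obtain $g\in U_\A$ and $C\in\A\Fr c$ with $g^{-1}yg=e^Cs$.

Put $D=(e^C-I_n)s$. This is a nilpotent matrix commuting with $s$. Let $f_1\in F[t]$ be the least common multiple of $f$ and the minimal polynomial of $s$. It has no repeated roots, and it vanishes at both $s$ and $s+D$. By Taylor's formula,
\[ 0=f_1(s+D)-f_1(s)=D\,\bigl(f_1'(s)+DP\bigr), \]
where $P$ is a polynomial in $s$ and $D$. The second factor is invertible, because $f_1'(s)$ is invertible and commutes with the nilpotent matrix $DP$. Thus $D=0$ and $y=gsg^{-1}$.

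By Lemma \ref{Unipotent}, $g=kq$ with $k\in\Cl(\Ga_u)$ and $q\in U_\Q$. Then $k^{-1}yk=qsq^{-1}$ is a semisimple element of $\Cl(\Ga)\cap\GL(n,F)$. This intersection is $\Ga^*$, since $\wh R\cap F=R$.\qed

\paragraph{4. Proof of Lemma \ref{Closed}.} Both assertions follow if every $x\in\wh\Ga$ with $\iota(x)\in\GL(n,R)$ lies in $\Ga$. In proving this we are free to multiply $x$ by elements of $\Ga$. So we may assume that $x$ lies in the closure of $\Ga^0$, and then, by Lemma \ref{Diagonal}, in the closure of $\Ga_u$. Thus $x=g_1^{a_1}\cdots g_d^{a_d}$ with $a_i\in\wh\Z$, and
\[ \log\iota(x)\in a_1X_1+\sum_{j>1}\A X_j. \]
The left side belongs to $\Mat(n,R\otimes\Q)$. By \eqref{Star}, the map $\Mat(n,R\otimes\Q)\otimes_\Q\A\to\Mat(n,\B B)$ is injective. As the $X_j$ are linearly independent over $\Q$, we get $a_1\in\Q\cap\wh\Z=\Z$. Replacing $x$ by $g_1^{-a_1}x$ and repeating, we find that every $a_i$ is an integer.\qed

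\section{Proof of Lemma \ref{Units}}\label{UnitSect}

Over a number field, the case $k=1$ is Chevalley's theorem \cite{Chevalley}. The method for several elements follows Stoll's treatment of finite subschemes of abelian varieties \cite[Theorem 3.11]{Stoll}, which Liu and Xu \cite[Theorem 5.7]{LX} carried over to tori. We give a proof in the form needed here.

\paragraph{Preliminaries.} We use the Chebotarev theorem for finitely generated rings \cite{Serre}: in a finite \'etale Galois extension of normal, finitely generated domains of characteristic zero, every element of the Galois group is a Frobenius element at some maximal ideal.

Put $E=R^\times$ and let $w$ be the number of roots of unity in $F$. Let $F_N$ be obtained from $F$ by adjoining a primitive $N$th root of unity $\zeta$. We need a classical fact:
\begin{equation}\label{Kummer}
\text{if $e\in E$ is an $N$th power in $F_N$, then $e^w$ is an $N$th power in $E$.}
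\end{equation}
To see this, write $e=z^N$ with $z\in F_N$. For $\tau\in\Gal(F_N/F)$, choose an integer $a_\tau$ with $\tau(\zeta)=\zeta^{a_\tau}$. The Galois group is abelian and multiplies $z$ by powers of $\zeta$, so it fixes $z^{a_\tau}/\tau(z)$. The $N$th power of this element is $e^{a_\tau-1}$. Hence $e^r$ is an $N$th power in $F$, where $r$ is the greatest common divisor of $N$ and all the $a_\tau-1$. The $r$th roots of unity are Galois invariant, so $r$ divides $w$. Finally, a root in $F$ of a unit is a unit, because $R$ is integrally closed.

\paragraph{Proof of Lemma \ref{Units}.} The torsion elements of $\wh E$ are the roots of unity in $F$. Let $J$ be the set of indices $i$ for which $c_i$ has infinite order. Choose a multiple $N$ of $w$ such that, for each $i\in J$, the element $c_i^{w\cdot k!}$ is not an $N$th power in $\wh E$. For $i\in J$, choose $e_i\in E$ that agrees with $c_i$ modulo $N$th powers, and let $z_i$ be an $N$th root of $e_i$.

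By \eqref{Kummer}, $e_i^{k!}$ is not an $N$th power in $F_N$. Kummer theory then gives $[F_N(z_i):F_N]>k$. Let $F'=F_N(z_i:i\in J)$. The stabilizers of the $z_i$ in $\Gal(F'/F_N)$ are at most $k$ subgroups, each of index greater than $k$. Hence some $\tau\in\Gal(F'/F_N)$ moves every $z_i$.

Let $T$ be the integral closure of $R[1/N]$ in $F_N$. The $e_i$ are units, so the integral closure of $T$ in $F'$ is \'etale over $T$. Choose a maximal ideal $\Fr n$ of $T$ with Frobenius element $\tau$, and let $q=|T/\Fr n|$. The $N$th roots of unity remain distinct modulo $\Fr n$, so
\[ e_i^{(q-1)/N}\equiv\tau(z_i)/z_i\not\equiv1\pmod{\Fr n}\qquad(i\in J). \]
Thus $e_i$ is not an $N$th power modulo $\Fr n$, and $c_i$ is nontrivial modulo the maximal ideal $\Fr m=\Fr n\cap R$. For $i\notin J$, the element $c_i$ is a nontrivial $N$th root of unity, so it too is nontrivial modulo $\Fr m$.\qed

\section{Theorem \ref{Main} for arithmetic lattices and other rings}

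\subsection{Arithmetic lattices}

By an \emph{irreducible arithmetic lattice} we mean an arithmetic subgroup $\La<\B G(\Q)$, where $\B G$ is a connected, adjoint, $\Q$--simple group with $\B G(\R)$ noncompact. The adjoint representation and a $\La$--invariant lattice realize $\La$ as a subgroup of $\GL(n,\Z)$. So Theorem \ref{Main} applies to $\La$ as it stands.

For subgroups that are not virtually solvable we use Nori's strong approximation theorem \cite[Theorem 5.4]{Nori}: if the Zariski closure $\B P$ of a finitely generated subgroup of $\GL(n,\Z)$ is connected, perfect and simply connected, then the closure of that subgroup in $\B P(\A)$ is open. The next lemma is a consequence of a familiar kind; compare \cite[Section 2]{LV}.

\begin{lemma}\label{Large}
If $\Ga<\GL(n,\Z)$ is not virtually solvable, then $\Ga^*$ contains a semisimple element of infinite order.
\end{lemma}

\begin{proof}
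Among the subgroups of $\Ga$ that are not virtually solvable, choose $\Ga_1$ whose Zariski closure $\B P$ has least dimension. Passing to a finite index subgroup, we may assume that $\B P$ is connected. By the Tits alternative \cite{Tits}, $[\Ga_1,\Ga_1]$ contains a free group of rank two. By minimality this free group is Zariski dense in $\B P$. In particular, $\B P$ is perfect.

Let $\pi\colon\wt{\B P}\to\B P$ be the simply connected cover. Here $\wt{\B P}=\B U\rtimes\B L$ over $\Q$, with $\B U$ unipotent and $\B L\neq1$ semisimple. Commutators in $\B P(\Q)$ lift to $\wt{\B P}(\Q)$, so the free group lifts to a Zariski dense free subgroup $\Phi<\wt{\B P}(\Q)$ of rank two. As $\pi$ is an isogeny, $\Phi$ lies in an arithmetic subgroup. By Nori's theorem, the closure of $\Phi$ in $\wt{\B P}(\A)$ contains an arithmetic subgroup $\Sigma$ of $\B L$.

The projection of $\Phi$ to $\B L$ lies in a group commensurable with $\Sigma$, so $\Sigma$ is Zariski dense in $\B L$. The semisimple elements of $\B L$ contain a dense open set, and the torsion elements of $\Sigma$ have bounded order. So $\Sigma$ contains a semisimple element of infinite order. Its image under $\pi$ lies in $\Cl(\Ga)\cap\GL(n,\Q)=\Ga^*$.
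\end{proof}

\begin{proof}[Proof of Theorem \ref{Classification}]
The two conditions are sufficient by Theorem \ref{Main}, and $\Ga$ is never separated from one of its own elements. It remains to show the following: if $\Ga$ is not virtually solvable, then some nontrivial semisimple element lies in every finite index subgroup containing $\Ga$.

If $\La=\GL(2,\Z)$, or if $\B G(\R)$ has real rank one, then $\Ga$ acts as a nonelementary discrete group on a rank one symmetric space. So $\Ga$ itself contains a hyperbolic element, which is semisimple. If $\B G$ is $\Q$--anisotropic, then every element of $\Ga$ is semisimple.

In the remaining cases, $\La=\GL(n,\Z)$ with $n\geq3$, or $\B G$ is $\Q$--isotropic of real rank at least two. Let $\wt{\B G}$ be $\SL_n$ or the simply connected cover of $\B G$, respectively. Its congruence kernel is finite \cite{BMS,Rag}. Choose an arithmetic subgroup $\La_1<\wt{\B G}(\Z)$ that maps isomorphically onto a finite index subgroup of $\La$, and identify it with its image. Shrinking $\La_1$, we may assume that $\wh{\La_1}$ meets the congruence kernel trivially. Then $\wh{\La_1}=\Cl(\La_1)$.

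By Lemma \ref{Large}, the subgroup $(\Ga\cap\La_1)^*$ of $\wt{\B G}(\Z)$ contains a semisimple element of infinite order. Some positive power $\eta$ of it lies in $\La_1$. Then $\eta$ lies in the closure of $\Ga\cap\La_1$ in $\wh{\La_1}$, and hence in every finite index subgroup of $\La$ that contains $\Ga$.
\end{proof}

\subsection{Finitely generated rings}

\begin{proof}[Proof of Theorem \ref{Rings}]
Let $\wt R$ be the normalization of $R$. Let $k$ be the number field of algebraic elements of $F$, and let $\OO\subset\wt R$ be its ring of integers.

\emph{(a) implies \eqref{Star}.} Since $R\otimes\wh\Z$ embeds in $\wt R\otimes\wh\Z$, we may assume that $R=\wt R$. Let $\Fr p$ be a nonzero prime of $\OO$. Some power of $\Fr p$ is principal, and by (a) its generator is not invertible in $R$. So $\Fr p$ lies in a maximal ideal $\Fr m$ of $R$.

Let $\OO_{\Fr p}$ be the completion of $\OO$ at $\Fr p$. The Noetherian ring $T_{\Fr p}=R\otimes_\OO\OO_{\Fr p}$ embeds in $F\otimes_kk_{\Fr p}$, which is a domain because $k$ is algebraically closed in $F$. Moreover $T_{\Fr p}/\Fr m^jT_{\Fr p}=R/\Fr m^j$ for all $j$. By Krull's intersection theorem, $T_{\Fr p}$ embeds in the $\Fr m$--adic completion of $R$. Finally, $R$ is a union of finitely generated free abelian groups, so $R\otimes\wh\Z$ embeds in
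\[ \prod_pR\otimes\Z_p=\prod_{\Fr p}T_{\Fr p}. \]
This proves \eqref{Star}.

\emph{\eqref{Star} implies (b) and (c).} Statement (b) is what we established in the proof of Theorem \ref{Main}. For (c), the eigenvalues of torsion elements of $\GL(n,R)$ are roots of unity of degree at most $n$ over $k$. So the nontrivial torsion elements have only finitely many characteristic polynomials. None of these belongs to a semisimple element of the torsion free group $\Ga=\Ga^*$. Apply Corollary \ref{CharPoly}(b) to each of them and intersect the resulting subgroups.

\emph{If (a) fails, then (b) and (c) fail.} Take an algebraic number violating (a). Its minimal polynomial over $F$ has coefficients in $\wt R\cap k$, and one coefficient $\alpha$ is not in $\OO$. Choose a nonzero $c\in R$ with $c\wt R\subset R$, and put $L=c\OO$ and $z=c\alpha$. Then $z$ has finite order $m>1$ in $R/L$.

The ring $\OO[\alpha]$ is a ring of $S$--integers, so $\OO$ surjects onto each of its finite quotient rings. For a finite index ideal $\Fr a$ of $R$, this gives $\alpha\in\OO+\Fr a\wt R$. Therefore
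\begin{equation}\label{Dense}
z\in L+\Fr a.
\end{equation}
Let $\La=\GL(m+2,R)$, write $\varepsilon_{ij}(r)$ for the elementary matrices, and let $\eta$ permute the last $m$ basis vectors cyclically. Put
\[ \Ga=\{\varepsilon_{12}(l+jz)\,\eta^j: l\in L,\ j\in\Z\}. \]
This group is finitely generated, abelian and virtually unipotent. It is torsion free, since $l+jz=0$ forces $m$ to divide $j$.

Let $\La_0$ be a finite index subgroup containing $\Ga$, with normal core $N$. The set $\Fr a=\{r:\varepsilon_{12}(r)\in N\}$ is an additive subgroup of finite index. It is an ideal, because $[\varepsilon_{12}(r),\varepsilon_{23}(r')]=\varepsilon_{13}(rr')$ is conjugate to $\varepsilon_{12}(rr')$. By \eqref{Dense}, $\varepsilon_{12}(z)\in\La_0$, and so $\eta\in\La_0$. This disproves (c). It also disproves (b): since $\La$ is residually finite, an element of $\Ga$ conjugate to $\eta$ in $\wh\La$ would have order $m$.
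\end{proof}

In this example $\eta$ belongs to $\Ga^*$. For separation by congruence subgroups, passing from $\Ga$ to $\Ga^*$ is the only correction needed.

\begin{thm}\label{AllRings}
Let $R$ be any finitely generated subring of $\C$. Let $\Ga<\La<\GL(n,R)$ with $\Ga$ virtually solvable of finite rank, and let $\eta\in\La$ be semisimple. There is a congruence subgroup of $\La$ that contains $\Ga$ and misses $[\eta]_\La$ if and only if no element of $\Ga^*$ is conjugate to $\eta$ in $\Cl(\La)$.
\end{thm}

\begin{proof}
The conjugacy class of $\eta$ in $\Cl(\La)$ is the closure of $[\eta]_\La$. By compactness, the congruence subgroup exists exactly when this class misses $\Cl(\Ga)$. By Proposition \ref{Core}(b), the class meets $\Cl(\Ga)$ exactly when it meets $\Ga^*$.
\end{proof}

\section{Geometric applications of Corollary \ref{CharPoly}}

Let $\La<\B G(\Q)$ be an irreducible arithmetic lattice, viewed in $\GL(n,\Z)$ through the adjoint representation. Let $X$ be the symmetric space of $\B G(\R)$ with the metric given by the Killing form. In the quotient of $X$ by a torsion free subgroup of $\La$, the lengths of closed geodesics are the translation lengths of the nontrivial semisimple elements of that subgroup. Up to a normalizing constant, the translation length of a semisimple element with eigenvalues $\la_1,\dots,\la_n$ is
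\[ \Bigl(\sum_i(\log|\la_i|)^2\Bigr)^{1/2}; \]
see \cite[Section 8]{PR}. In particular it depends only on the characteristic polynomial.

\paragraph{Proof of Corollary \ref{Geometric}.} Consider the semisimple elements of $\La$ of translation length at most $\ell$, including the torsion elements. Their characteristic polynomials have integer coefficients and bounded roots, so there are finitely many. Apply Corollary \ref{CharPoly}(b) to each of these polynomials that does not belong to a semisimple element of $\Ga=\Ga^*$. Let $\La_0$ be the intersection of the resulting subgroups.

Every semisimple element of $\La_0$ of translation length at most $\ell$ now has the same characteristic polynomial as a semisimple element of $\Ga$. It follows that $\La_0$ is torsion free, and that $\La_0\backslash X$ and $\Ga\backslash X$ have the same closed geodesic lengths in $(0,\ell]$. Both properties pass to any group between $\Ga$ and $\La_0$.

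To embed $K$ we use Scott's argument \cite{Scott}. Choose a compact set $\wt K\subset X$ that maps onto $K$. Only finitely many $\la\in\La\setminus\Ga$ satisfy $\la\wt K\cap\wt K\neq\emptyset$. Since $\Ga^*=\Ga$, we can shrink $\La_0$ to a finite index subgroup that contains $\Ga$ and none of these elements. Then $M_0=\La_0\backslash X$ is the required cover.\qed

The corollary applies, for instance, to compact flat submanifolds and to manifold cusp cross sections of Hilbert modular varieties. The corresponding groups contain semisimple elements of infinite order, so they are outside the scope of \cite[Theorem 5.2]{McR}.

\section{Final remarks}\label{Final}

In the first two remarks we use the congruence subgroup property \cite{BMS}: for $n\geq3$, the profinite completion of $\GL(n,\Z)$ is its closure in $\GL(n,\wh\Z)$, and it contains $\SL(n,\wh\Z)$.

\paragraph{1. Elements that are not semisimple.} Every such element leads to a counterexample to the statement of Theorem \ref{Main}.

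\begin{prop}
Let $\eta\in\GL(n,\Z)$ be an element that is not semisimple, with semisimple factor $s$. If $s$ has infinite order, the conclusion of Theorem \ref{Main} fails for $\eta$ and an abelian subgroup of $\La=\GL(n,\Z)$. If $s$ has finite order, it fails for $\eta\oplus\eta$ and an abelian subgroup of $\La=\GL(2n,\Z)$.
\end{prop}

\begin{proof}
In both cases the matrices in $\La$ have size at least three. Write $\eta=se^Y$, where $Y\neq0$ is a rational nilpotent matrix commuting with $s$. Let $d$ be maximal with $Y^d\neq0$.

Apply the Jacobson--Morozov theorem in the centralizer of $s$. It gives a cocharacter $h(b)=\sum_ib^iP_i$ of $\SL_n$, with rational projections $P_i$, that commutes with $s$ and satisfies $h(b)Yh(b)^{-1}=b^2Y$. Choose $N\geq1$ such that $e^{NY}$ and all $NP_i$ are integral, and choose a prime $p\geq7$ not dividing $N$. Let $b\in\wh\Z^\times$ have component $2$ at $p$ and $1$ elsewhere. Then
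\[ h(b)=I_n+\sum_i(b^i-1)P_i\in\SL(n,\wh\Z). \]
Take an integer $c\equiv b^2\pmod{Np}$. The matrices $\eta'=se^{cY}$ and $v=e^{NpY}$ lie in $\GL(n,\Z)$, and
\begin{equation}\label{Twist}
h(b)\,\eta\,h(b)^{-1}=se^{b^2Y}\in\eta'\Cl(\langle v\rangle).
\end{equation}

Suppose that $s$ has infinite order, and let $\Ga=\langle\eta',v\rangle$. By \eqref{Twist}, $\Ga$ is not separated from $\eta$. An element of $\Ga$ has the form $\ga=s^je^{aY}$ with $a\equiv4j\pmod p$. Assume that $\ga$ is conjugate to $\eta$ in $\wh\La$. Then $s^j$ and $s$ have the same eigenvalues. By Kronecker's theorem these are not all of absolute value one, so $j=\pm1$. If $f$ is the minimal polynomial of $s$, then Taylor's formula gives
\[ f(\ga^j)^d=(ja)^d\bigl(sf'(s)Y\bigr)^d=(ja)^df(\eta)^d,\qquad f(\eta)^d\neq0. \]
If $j=-1$, the roots of $f$ are closed under inversion, and $f(\ga^{-1})=\pm\ga^{-\deg f}f(\ga)$. So in either case the greatest common divisor of the entries of $f(\ga)^d$ is $|a|^d$ times that of $f(\eta)^d$. This divisor is invariant under conjugation in $\GL(n,\wh\Z)$. Hence $a=\pm1$, which contradicts $a\equiv\pm4\pmod p$.

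Suppose that $s$ has finite order $m$, and let $\Ga=\langle\eta\oplus\eta',I_n\oplus v\rangle$. By \eqref{Twist}, $\Ga$ is not separated from $\eta\oplus\eta$. An element of $\Ga$ has the form $\ga=s^je^{jY}\oplus s^je^{aY}$ with $a\equiv4j\pmod p$. With $W=(\eta^m-I_n)^d\neq0$, we have
\[ (\ga^m-I_{2n})^d=j^dW\oplus a^dW. \]
If $\ga$ were conjugate to $\eta\oplus\eta$ in $\wh\La$, this matrix would have the same elementary divisors as $W\oplus W$. That forces $|j|=|a|=1$, which is again impossible.
\end{proof}

\paragraph{2. Subgroups that are not virtually solvable.} Theorem \ref{Main} can fail for such a subgroup even when $\Ga^*=\Ga$. View $\SL(2,\Z)$ as the upper left block of $\La=\GL(3,\Z)$. Choose $b\in\wh\Z^\times$ with $b\equiv2\pmod{25}$, and put
\[ \eta=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \eta'=\begin{pmatrix}2&b\\b^{-1}&1\end{pmatrix}. \]
These matrices are conjugate by $\diag(b,1,b^{-1})\in\wh\La$. Let $\Ga$ consist of the elements of $\SL(2,\Z)$ that are congruent modulo $25$ to a power of $\eta'$. Then $\Ga^*=\Ga$ and $\eta'\in\Cl(\Ga)$. So $\Ga$ is not separated from $\eta$.

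However, no element of $\Ga$ has the same trace as $\eta$. Suppose that $\ga=(\ga_{ij})\in\Ga$ has $\ga_{11}+\ga_{22}=3$. By the Cayley--Hamilton theorem, $\ga\equiv a\eta'+a'I_2\pmod{25}$ for some integers $a,a'$. Comparing discriminants of characteristic polynomials gives $5\equiv5a^2\pmod{25}$. Hence $\ga_{12}\equiv\pm2\pmod5$. On the other hand,
\[ (\ga_{11}-\ga_{22})^2+4\ga_{12}\ga_{21}=5. \]
So $\ga_{12}$ is odd, and $5$ is a square modulo each of its prime factors. By quadratic reciprocity, $\ga_{12}\equiv\pm1\pmod5$, a contradiction.

\paragraph{3. Solvable subgroups of infinite rank.} The rank hypothesis in Theorem \ref{AllRings} is needed. Let $R=\Z[t^{\pm1}]$, $\La=\GL(2,R)$ and $\eta=\sm t101$, which is semisimple. Put
\[ \Ga=\left\{\sm{t^j}r01: j\in\Z,\ r\in R,\ r(1)\equiv4j\pmod7\right\}. \]
By Lemma \ref{Closed} the cosets of $\langle t^7\rangle$ in $R^\times$ are congruence closed, and it follows that $\Ga^*=\Ga$. If $b\in\wh\Z^\times$ and $b\equiv2\pmod7$, then $\diag(b,b^{-1})\in\Cl(\La)$ conjugates $\eta$ into $\Cl(\Ga)$.

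Now let $\ga\in\Ga$ have the same determinant as $\eta$. Then $r(1)\equiv4\pmod7$, so $r(1)$ has a prime factor $q$. Modulo the ideal $(q,t-1)$, the element $\ga$ is trivial and $\eta$ is not. So $\ga$ is not conjugate to $\eta$ in $\Cl(\La)$.

\paragraph{4. Nonarithmetic lattices.} Theorem \ref{Main} applies, by restriction of scalars, to any lattice that can be written with entries in the ring of integers of a number field. For a real hyperbolic lattice with nonintegral traces, Theorem \ref{AllRings} describes what congruence subgroups can do, but such a lattice may have other finite index subgroups. We do not know whether a torsion free subgroup of one of its cusp groups always lies in a torsion free subgroup of finite index.

\end{document}
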